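\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qtn}[thm]{Question}
\newtheorem*{ucvn}{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Dd}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Rigidity and flexibility of immersions of spheres]{Rigidity and flexibility of immersions of spheres\\ into space forms of nonpositive curvature}
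\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58D10, 53C42. Secondary: 57R42, 53C24.}
\keywords{h-principle; Hadamard manifolds; hyperbolic space; immersions; principal curvatures; sphere eversion}

\begin{abstract}
We find, for every interval $I$, the weak homotopy type of the space of immersions of $\Ss^n$ ($n\ge2$) with principal curvatures in $I$ into the simply-connected $(n+1)$-dimensional space form of curvature $-\ka^2\le 0$. According as $I$ meets none, one or both of the components of $\R\setminus[-\ka,\ka]$, this space is empty, equivalent to $\Diff_+(\Ss^n)$, or equivalent to the space of all immersions.

The third alternative proves a conjecture of Z\"uhlke. It holds for every closed manifold, in every codimension, and for embeddings as well. We also determine the intervals for which the second alternative persists in all Hadamard manifolds of curvature at most $-\ka^2$.
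\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\begin{ucvn}
We fix an integer $n\ge2$ and a real number $\ka\ge0$. The letter $M$ stands for a complete Riemannian manifold of dimension $n+1$, and $N$ for a closed manifold with $1\le\dim N\le n$. Both are smooth, connected and oriented. Spaces of smooth maps carry the $C^\infty$-topology.
\end{ucvn}

\subsection*{Motivation}
By a theorem of S.~Smale \cite{Smale1}, the 2-sphere can be turned inside out in $\E^3$, and hence also in $\Hh^3$. How much must it be bent along the way? In $\E^3$, a dilation makes the principal curvatures of any eversion as small as one likes. Hyperbolic space has no dilations, and each closed surface in it has a principal curvature of absolute value greater than $1$. Moreover, P.~Z\"uhlke \cite{Z1} showed that the immersed spheres whose principal curvatures all exceed $-1$ form a space which is no more complicated than the space of parametrized round spheres.

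We prove that this rigidity disappears entirely once the curvatures may pass both $1$ and $-1$, by however little. For instance, a round sphere of radius $R$ in $\Hh^3$ can be everted without any principal curvature ever exceeding $\coth R$ in absolute value.

\subsection*{Summary of results}
Write $\F(M)$ for the space of immersions $\Ss^n\to M$, and $\F(M;I)$ for the subspace on which all principal curvatures belong to the interval $I$. Each $f_0\in\F(M;I)$ gives a map
\[
\Psi\colon\Diff_+(\Ss^n)\to\F(M;I),\qquad g\mapsto f_0\circ g,
\]
defined on the group of orientation-preserving diffeomorphisms. The main theorem of \cite{Z1} computes the effect of $\Psi$ on homotopy groups when $M$ has constant curvature $-\ka^2$ and $I$ neither contains nor is contained in $[-\ka,\ka]$. The following covers all intervals.

\begin{thm}\label{T:main}
Let $M$ have constant curvature $-\ka^2$, and let $I$ be an interval. Consider the rays $(-\infty,-\ka)$ and $(\ka,+\infty)$.
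\begin{enumerate}
\item[(a)] If $I$ meets neither ray, then $\F(M;I)$ is empty.
\item[(b)] If $I$ meets exactly one ray, then $\F(M;I)$ is nonempty. For every $f_0$, the map $\Psi$ induces bijections on $\pi_i$ for $i\ne1$, and an exact sequence
\[
1\to\pi_1(\Diff_+(\Ss^n))\to\pi_1(\F(M;I))\to\pi_1(M)\to1.
\]
\item[(c)] If $I$ meets both rays, then the inclusion $\F(M;I)\hookrightarrow\F(M)$ is a weak homotopy equivalence.
\end{enumerate}
\end{thm}

Part (a) is classical. Part (b) is the theorem of \cite{Z1}, except when $I$ contains $[-\ka,\ka]$ and shares an endpoint with it. (These borderline intervals are included in the abstract of that paper, but not in its theorem.) Part (c) is the main new result. It was conjectured in the introduction of \cite{Z1}.

In fact (c) depends neither on the domain nor on the codimension. Let $\F(N,M)$ be the space of immersions $N\to M$, and let $\F(N,M;I)$ consist of those whose normal curvatures lie in $I$; see Definition~\ref{D:F}.

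\begin{thm}\label{T:flexible}
Let $M$ have constant curvature $-\ka^2$, and let $I$ contain $[-\ka,\ka]$ in its interior. If $N$ or $M$ is simply-connected, then $\F(N,M;I)\hookrightarrow\F(N,M)$ is a weak homotopy equivalence. If $M$ is simply-connected, the same holds for the corresponding spaces of embeddings.
\end{thm}

The idea is to push the submanifold down through the boundary of the half-space model. A downward translation moves its curvatures towards $[-1,1]$, but after a short time the submanifold leaves the half-space. We compress the part that has left into a thin layer above the boundary. The compression by itself would create very sharp folds. The substance of the proof is a corrugation, made beforehand, which prevents this and leaves everything above the layer unchanged.

The borderline cases of Theorem~\ref{T:main}\,(b) follow from a result on Hadamard manifolds, that is, complete simply-connected manifolds of sectional curvature $K\le0$. Since $I$ may be replaced by $-I$, we state it for intervals which miss the negative ray.

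\begin{thm}\label{T:Hadamard}
Let $\ka\le b\le+\infty$, and let $I\subset[-\ka,+\infty)$ be a nonempty interval.
\begin{enumerate}
\item[(a)] Suppose that $\inf I\le\ka$, and that $\sup I>b$ or $\sup I=+\infty$. Then, for every Hadamard manifold $M$ with $-b^2\le K\le-\ka^2$, the space $\F(M;I)$ is nonempty and $\Psi$ is a weak homotopy equivalence for every $f_0$.
\item[(b)] Suppose that an endpoint of $I$ lies in $(\ka,b)$. Then there is a Hadamard manifold $M$ with $-b^2\le K\le-\ka^2$ such that $\F(M;I)$ is nonempty, but $\Psi$ is not surjective on $\pi_0$ for any $f_0$.
\end{enumerate}
\end{thm}

It is asked in \cite{Z1} whether its main theorem extends to Hadamard manifolds with $K\le-\ka^2$. Taking $b=+\infty$ gives the answer: if $I$ meets exactly one of the two rays, then the theorem extends to all these manifolds if and only if $I$ contains that ray.

\subsection*{Related results and problems}
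The sphere theorems behind the rigid case go back to Hadamard and, in variable curvature, to S.~Alexander \cite{Alexander}. Our proof of Theorem~\ref{T:Hadamard}\,(a) begins, as does \cite[\S3]{Z1}, by passing to distant parallel hypersurfaces. Rigidity in spherical space forms is studied in \cite{Z2}, where M\"obius transformations are already used to move principal curvatures in a desired direction. Curves with constrained curvature and prescribed ends on hyperbolic surfaces are treated in \cite{SZ}.

On the flexible side, M.~Ghomi and M.~Kossowski \cite{GK} proved h-principles for the principal curvatures of euclidean hypersurfaces with boundary. M.~Gromov \cite[1.1.G]{Gromov2} showed that an immersion of an $m$-manifold into euclidean space, in positive codimension, is regularly homotopic to a $\delta$-close one with normal curvatures $O(m^{3/2}/\delta)$. In \cite[\S1]{Gromov3} he draws attention to the homotopy types of spaces of immersions with a given curvature bound. Theorem~\ref{T:flexible} determines them when the target is hyperbolic space. Our construction borrows from convex integration \cite{Gromov1,EM} the replacement of a derivative by a rapidly traversed loop with the same mean.

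We have not been able to decide whether the flexible case survives in variable curvature.

\begin{qtn}
Let $M$ be a Hadamard manifold with $K\ge-b^2$, and let $I$ contain $[-b,b]$ in its interior. Is $\F(M;I)\hookrightarrow\F(M)$ a weak homotopy equivalence?
\end{qtn}

\subsection*{Outline of the sections}
Section~\ref{S:basic} fixes notation and recalls standard facts. The compression is carried out in \S\ref{S:compression}, and Theorem~\ref{T:flexible} is deduced from it in \S\ref{S:flexible}. Section~\ref{S:Hadamard}, which is independent of these two, proves Theorem~\ref{T:Hadamard}. The proof of Theorem~\ref{T:main} and some consequences are in \S\ref{S:space}.

\section{Basic terminology}\label{S:basic}

Let $f\colon N\to M$ be an immersion, with vector-valued second fundamental form $\II$. For a unit tangent vector $u$ and a unit normal vector $\nu$ at the same point, we call $-\gen{\II(u,u),\nu}$ a \emph{normal curvature} of $f$. In codimension greater than one, all $\nu$ are admitted. In codimension one we admit only the \emph{Gauss map} $\nu_f$, the unit normal which completes positive frames of $N$ to positive frames of $M$. The normal curvatures are then the numbers $\gen{Au,u}$, where $Au=\nabla_u\nu_f$, and the \emph{principal curvatures} are the eigenvalues of $A$.

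We orient $\Ss^n\subset\R^{n+1}$ so that its Gauss map points outwards. Its principal curvatures are thus $+1$. The opposite sign is used in \cite{Z1}, which is immaterial by Remark~\ref{R:switch}.

\begin{dfn}\label{D:F}
For an interval $I$, the space $\F(N,M;I)$ consists of the immersions $N\to M$ all of whose normal curvatures lie in $I$. For a hypersurface, this is the same as requiring it of the principal curvatures.
\end{dfn}

\begin{rmk}\label{R:switch}
Pre-composition with a reflection of $\Ss^n$ is a homeomorphism $\F(M;I)\to\F(M;-I)$. It matches the maps $\Psi$ on the two sides, up to conjugation of $\Diff_+(\Ss^n)$ by the reflection.
\end{rmk}

\begin{rmk}\label{R:criterion}
An inclusion $X'\subset X$ is a weak homotopy equivalence provided that every map $(\Dd^k,\partial\Dd^k)\to(X,X')$, $k\ge0$, is homotopic through maps of pairs to a map into $X'$.
\end{rmk}

\begin{rmk}
Write $(x,y)\in\R^n\times\R$ for the points of $\R^{n+1}$, and let $e=(0,1)$. We regard $\Hh^{n+1}$ as $\{y>0\}$ with the metric $y^{-2}(dx^2+dy^2)$. Let $\la^{\mathrm e}$ be the euclidean normal curvature of an immersion for the euclidean unit vectors $u,\nu$. By the formula for a conformal change of metric, the hyperbolic normal curvature in the same directions is
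\begin{equation}\label{E:conformal}
\la=y\la^{\mathrm e}-\gen{\nu,e},
\end{equation}
where the inner product is euclidean.
\end{rmk}

\begin{rmk}\label{R:comparison}
Let $M$ be a Hadamard manifold with $-b^2\le K\le-\ka^2$, and let $d$ be the distance from a point $o$. We use the following comparison results \cite{EH,Petersen}. The upper bounds are void if $b=+\infty$.

On $(\nabla d)^\perp$ one has $\ka\coth(\ka d)\le\Hess d\le b\coth(bd)$, where $0\coth(0d)$ means $1/d$. In particular $\Hess d>\ka$ there. Along a hypersurface $f$, away from $o$,
\begin{equation}\label{E:Hess}
\Hess(d\circ f)=f^*\Hess d-\gen{\nu_f,\nabla d}\,\gen{A\,\cdot\,,\cdot}.
\end{equation}

Let $f_r(p)=\exp_{f(p)}(r\nu_f(p))$. Suppose that $\la_-'=\ka^2-\la_-^2$ on $[0,+\infty)$ and that the principal curvatures of $f$ are at least $\la_-(0)$. Then $f_r$ is an immersion for all $r\ge0$, its Gauss map is $\partial_rf_r$, and its principal curvatures are at least $\la_-(r)$. If in addition those of $f$ are at most $\la_+(0)$, where $\la_+'=b^2-\la_+^2$, then those of $f_r$ are at most $\la_+(r)$.
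\end{rmk}

\section{Compression of submanifolds into a half-space}\label{S:compression}

All lengths and curvatures in this section are euclidean. We write $|\II|$ for the maximum of $|\II(u,u)|$ over the unit tangent vectors at a point.

\begin{prp}\label{P:compression}
Let $Z$ be a compact manifold, possibly with corners, let $f_z\colon N\to\R^{n+1}$ $(z\in Z)$ be a smooth family of immersions, and let $\eps\in(0,1)$. For all sufficiently small $\eta>0$ there is a smooth family of immersions $F_z\colon N\to\{y>0\}$ such that:
\begin{enumerate}
\item[(a)] $F_z=f_z$ wherever $y\circ f_z\ge2\eta$.
\item[(b)] $(y\circ F_z)\,|\II_{F_z}|\le\eps$ wherever $y\circ f_z\le2\eta$.
\item[(c)] If all $f_z$ are embeddings, then so are all $F_z$.
\end{enumerate}
\end{prp}

We describe the submanifolds by equations, since prescribing their slope then becomes a linear problem. Let $E\to Z\times N$ be the normal bundle of the family. Give it the metric connection $\nabla$ which differentiates in $\R^{n+1}$ and then applies the orthogonal projection $u\mapsto u^\perp$ onto the fiber. Choose $r>0$ so small that
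\[
U=\{(z,p,\xi)\in E:|\xi|<2r\}\to Z\times\R^{n+1},\qquad(z,p,\xi)\mapsto(z,f_z(p)+\xi),
\]
is a local diffeomorphism, and is injective if all $f_z$ are embeddings. This map provides local coordinates $(z,x,y)$ on $U$, and the fields $\partial_{x_i},\partial_y$ are globally defined. Let $T\subset U$ be the compact tube $\{|\xi|\le r\}$.

Pull $E$ and $\nabla$ back to $U$. No derivatives in $z$ will be estimated, so from now on $\nabla$ refers to the remaining directions only. The tautological section $\rho(z,p,\xi)=\xi$ vanishes exactly on $Z\times N$. Differentiating $(x,y)=f_z(p)+\xi$ and projecting gives
\begin{equation}\label{E:rho}
\nabla_u\rho=u^\perp\qquad(u\in\R^{n+1}).
\end{equation}
In particular $w=\nabla_y\rho=e^\perp$ is pulled back from $Z\times N$. It vanishes where the vertical direction is tangent to $f_z$, and this is where a vertical compression creates large curvature. The first step is to replace $w$ by a loop of sections whose direction extends smoothly across its zeros.

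\begin{lem}\label{L:loops}
For every $\delta>0$ there are sections $\omega,\sigma$ of $E\to Z\times N$, depending smoothly on a further variable $t\in\R/\Z$, such that:
\begin{enumerate}
\item[(a)] $\int_0^1\omega\,dt=w$ and $|\omega-w|+|\partial_t\omega|\le\delta$.
\item[(b)] $|\sigma|\le1$ and $\omega=|\omega|\sigma$.
\item[(c)] $|\partial_t\omega|+|\nabla\omega|\le C|\omega|^{1/2}$ for some constant $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Cover $Z\times N$ by finitely many open sets carrying orthonormal frames of $E$, and take a subordinate partition of unity. Let $\nu_1,\dots,\nu_k$ list the members of these frames and their negatives. Let $a_i$ be one half of the partition function attached to the frame of $\nu_i$. Then
\[
\textstyle\sum_i a_i\nu_i=0\qquad\text{and}\qquad\sum_i a_i\gen{w,\nu_i}\nu_i=w.
\]
Fix smooth functions $\phi_0,\dots,\phi_k\ge0$ on $\R/\Z$ with mean $1$ and pairwise disjoint supports. Given $\theta>0$, let $\chi_1,\chi_2,\chi_3$ be a partition of unity subordinate to the sets $\{|w|<\theta\}$, $\{0<|w|<3\theta\}$ and $\{|w|>2\theta\}$. Put
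\[
\omega=\sum_{i=1}^k\chi_1a_i\big(\theta+\gen{w,\nu_i}\big)\phi_i(t)\,\nu_i+\big(\chi_2\phi_0(t)+\chi_3\big)w.
\]
Its mean is $w$, and it equals $w$ where $|w|\ge3\theta$. Hence $|\omega-w|+|\partial_t\omega|$ is at most $\theta$ times a constant independent of $\theta$. This gives (a) for small $\theta$.

The $k+1$ summands have pairwise disjoint compact supports in $Z\times N\times\R/\Z$. Each is a nonnegative multiple of a unit section, $\nu_i$ or $w/|w|$, which is smooth near its support. Multiply these unit sections by cutoff functions which equal $1$ on the respective supports and have disjoint supports themselves. The sum $\sigma$ of the products satisfies (b).

By (b), the nonnegative function $|\omega|=\gen{\omega,\sigma}$ is smooth. Any smooth $h\ge0$ on $\R$ satisfies Glaeser's inequality $(h')^2\le2h\sup|h''|$, by Taylor's formula. Applying this to $|\omega|$ along the geodesics of a fixed metric on $N\times\R/\Z$, and differentiating $\omega=|\omega|\sigma$, we obtain (c).
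\end{proof}

Next we choose the profile of the compression.

\begin{lem}\label{L:beta}
For every $\alpha\in(0,\frac13]$ there is a diffeomorphism $\beta\colon\R\to(0,+\infty)$, with $\beta(t)=t$ for $t\ge\alpha$, such that $\gamma=(\beta')^{1/3}$ and $\ell=\beta/\beta'$ satisfy
\[
0<\gamma\le1,\quad\ell\le\alpha,\quad\ell|\gamma'|\le\alpha\quad\text{on }(-\infty,\alpha],\qquad\text{and}\qquad\int_{-\infty}^\alpha\gamma\,dt<\infty.
\]
\end{lem}

\begin{proof}
Choose a smooth $m\colon\R\to[0,\frac13]$, equal to $0$ on $[0,+\infty)$ and to $\frac13$ near $-\infty$, such that $g(s)=\exp(-\int_s^0m)$ satisfies $g'=mg\le\alpha$. To do so, move left from $0$, raise $m$ to $\alpha$, keep it there until $g\le\alpha$, and only then raise it to $\frac13$. Let $\beta$ solve
\[
\beta'=g\big(\log(\beta/\alpha)\big)^3,\qquad\beta(\alpha)=\alpha.
\]
The right side equals $1$ for $\beta\ge\alpha$, and is a constant multiple of $\beta$ for small $\beta$. Thus $\beta$ is a diffeomorphism onto $(0,+\infty)$, and $\gamma$ decays exponentially at $-\infty$. For $s\le0$ we have $e^{s/3}\le g(s)\le1$, so $\beta/\alpha\le\beta'\le1$ for $t\le\alpha$. Finally, $\ell\gamma'=g'(\log(\beta/\alpha))\in[0,\alpha]$.
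\end{proof}

We now fix the parameters, in the following order. Put $\delta=\eps/100$ and take $\omega,\sigma$ from Lemma~\ref{L:loops}. For $\eta\in(0,1]$, regard them as sections over $U$ by substituting
\[
t=y/\eta,\qquad\text{and write}\qquad D=\eta\nabla_y.
\]
By the chain rule, $D\omega$ is $\partial_t\omega$ plus $\eta$ times a derivative of $\omega$ at fixed $t$, and likewise for $\sigma$. So there is a constant $C_1$, independent of $\eta$, with
\begin{equation}\label{E:C1}
|D\sigma|\le C_1\qquad\text{and}\qquad|D\omega|\le C_1|\omega|^{1/2}\qquad\text{on }T.
\end{equation}
Put $\alpha=4\delta/(8+5C_1)$ and take $\beta,\gamma,\ell$ from Lemma~\ref{L:beta}. Fix also a smooth $\psi\colon\R\to[0,1]$ with $\psi=1$ on $(-\infty,1]$, $\psi=0$ on $[2,+\infty)$ and $|\psi'|\le2$. These functions are likewise evaluated at $t=y/\eta$. Only $\eta$ remains free. The constants implicit in $O(\cdot)$ may depend on all the previous choices, but not on $\eta$.

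The vertical derivative $w$ of $\rho$ is to be replaced by
\begin{equation}\label{E:Q}
Q=w+\psi\,(\omega-w)+\gamma^3\tau(s),\qquad\text{where}\quad s=(1-\gamma)\sigma,\quad\tau(s)=\frac{s}{1-|s|^2}.
\end{equation}
The last term vanishes for $t\ge\alpha$. Its role is to make the compressed submanifold turn slowly across the regions where $\omega=0$. We have $1-|s|^2\ge\gamma$, and the $j$-th derivative of $\tau$ is $O\big((1-|s|^2)^{-j-1}\big)$. Therefore, on compact subsets of $U$,
\begin{equation}\label{E:tau}
|\gamma^3\tau(s)|\le\gamma^2(1-\gamma)<\tfrac16\qquad\text{and}\qquad\big|\nabla_x^j\big(\gamma^3\tau(s)\big)\big|=O(\gamma^{2-j})\quad(j=0,1,2).
\end{equation}
In particular,
\begin{equation}\label{E:Qbounds}
|Q-w|\le\tfrac13\qquad\text{and}\qquad|\nabla_xQ|=O(1)\qquad\text{on }T.
\end{equation}

The next lemma adds estimates to the standard way of solving a transport equation without trapped orbits; compare \cite[\S6.4]{DH}.

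\begin{lem}\label{L:transport}
There is a smooth section $v$ of $E$ over a neighborhood of $T$ such that $\nabla_yv=Q-w$, $v=0$ where $y\ge2\eta$, and
\[
|v|+|\nabla_xv|=O(\eta),\qquad|\nabla_x^2v|=O(1)\qquad\text{on }T.
\]
\end{lem}

\begin{proof}
Since $y$ is bounded on the compact set $T$, the integral curve of $\partial_y$ through any point of $T$ reaches $U\setminus T$ in both directions. A compact arc of such a curve is mapped injectively into $Z\times\R^{n+1}$, hence so is a neighborhood of the arc. Thus $T$ is covered by the interiors of finitely many coordinate boxes $W_i\times[y_i^-,y_i^+]\subset U$, with $W_i\subset Z\times\R^n$ compact, whose tops and bottoms miss $T$. Taking the $W_i$ small, we may trivialize $E$ over each box by an orthonormal frame which is parallel along $\partial_y$. Choose smooth functions $\zeta_i$, compactly supported in the interiors of the boxes, whose sum is $1$ near $T$. None of these choices involves $\eta$.

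In the $i$-th box and its frame, define
\[
v_i(z,x,y)=-\int_y^{y_i^+}\big(\zeta_i\,(Q-w)\big)(z,x,y')\,dy'.
\]
Extended by zero, $v_i$ is smooth off the bottom of the box, hence near $T$. The sum $v=\sum v_i$ satisfies $\nabla_yv=Q-w$ near $T$. It vanishes for $y\ge2\eta$, because $Q-w$ does.

In these frames, covariant and ordinary derivatives differ by lower-order terms whose coefficients do not depend on $\eta$. So it suffices to estimate ordinary $x$-derivatives of $v_i$. By \eqref{E:tau}, the term $\gamma^3\tau(s)$ contributes $O(1)$ to $\partial_x^2v_i$, and contributes $O\big(\eta\int_{-\infty}^\alpha\gamma\,dt\big)=O(\eta)$ to $v_i$ and $\partial_xv_i$. For the other term, treat $t$ as an independent variable and set
\[
G(z,x,y,t)=\zeta_i\int_2^t\psi(t')\big(\omega(z,x,y,t')-w\big)\,dt'.
\]
As $\omega-w$ has mean zero, $G$ is periodic in $t$ for $t\le1$, and it vanishes for $t\ge2$. Hence each of its derivatives is bounded. The remaining integrand is
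\[
\zeta_i\psi\,(\omega-w)=\eta\,\frac{d}{dy}\big[G(z,x,y,y/\eta)\big]-\eta\,(\partial_yG)(z,x,y,y/\eta).
\]
Its integral is therefore $O(\eta)$, and so are the $x$-derivatives of this integral.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:compression}]
Let $\hat\rho=\rho+v$, so that $\nabla_y\hat\rho=Q$. By \eqref{E:Qbounds} and Lemma~\ref{L:transport}, for small $\eta$ we have $|v|<r$ and $\|\nabla v\|\le\frac12$ on $T$, in operator norm. A fiber of $T\to Z\times N$ is a flat disk in the coordinates $(x,y)$, and along it $\nabla$ is ordinary differentiation. Thus $\xi\mapsto-v(z,p,\xi)$ is a contraction of this disk into its interior. Its fixed point $\xi_z(p)$ is the only zero of $\hat\rho$ on the disk, and is smooth in $(z,p)$ by the implicit function theorem. Define
\[
F_z=\Theta\circ(f_z+\xi_z),\qquad\text{where}\quad\Theta(x,y)=(x,Y),\quad Y=\eta\,\beta(y/\eta).
\]
The map $f_z+\xi_z$ is a section of the tube followed by a local diffeomorphism, and $\Theta$ is a diffeomorphism of $\R^{n+1}$ onto the upper half-space. So $F_z$ is an immersion, and (c) holds. Where $y\ge2\eta$ we have $v=0$ and $\Theta=\mathrm{id}$, which gives (a). For the same reason, a zero of $\hat\rho$ with $y>2\eta$ has $\xi=0$, so it lies over a point where $y\circ f_z>2\eta$. It remains to show that $Y|\II_{F_z}|\le\eps$ at the zeros of $\hat\rho$ with $t\le2$.

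\smallskip\noindent\emph{Step 1: reduction to one derivative.}
We use the coordinates $(x,Y)$ and their euclidean metric. In them, $F_z$ parametrizes the zero set of $\hat\rho$. Put
\[
P=\nabla_Y\hat\rho=\gamma^{-3}Q\qquad\text{and}\qquad\mu=1+|P|.
\]
In the coordinates $(x,y)$, the linear map $\nabla\hat\rho$ has a right inverse of norm at most $2$, by \eqref{E:rho} and $\|\nabla v\|\le\frac12$. Since $d\Theta$ does not increase lengths, the same is true in the coordinates $(x,Y)$. Hence $|\nu|\le2|\nabla_\nu\hat\rho|$ for every vector $\nu$ normal to $F_z$. Next, let $u=(u',u'')\in\R^n\times\R$ be a unit vector tangent to $F_z$. Then $|u''||P|=|\nabla_{u'}\hat\rho|\le2$, so $|u''|\le3/\mu$.

Differentiating $\hat\rho=0$ twice along the geodesic of $F_z$ with velocity $u$ gives
\[
\nabla_{\II(u,u)}\hat\rho=-\sum_{i,j}u_iu_j\nabla_i\nabla_j\hat\rho.
\]
Here $\nabla_i\nabla_j\hat\rho=\nabla_j\nabla_i\hat\rho$, because the difference is the curvature of $E$ applied to $\hat\rho=0$. Consequently
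\[
|\II_{F_z}|\le2|\nabla_x^2\hat\rho|+4|\nabla_xP|+18\mu^{-2}|\nabla_YP|.
\]
For $t\le2$ we have $Y\le2\eta$ and $\ell\le2$. Thus $Y|\nabla^2_x\hat\rho|=O(\eta)$ by Lemma~\ref{L:transport}, and $Y|\nabla_xP|=\eta\ell|\nabla_xQ|=O(\eta)$ by \eqref{E:Qbounds}. Since $Y\nabla_Y=\ell D$, we obtain
\[
Y|\II_{F_z}|\le18\mu^{-2}\ell|DP|+O(\eta).
\]
As $72\delta<\eps$, assertion (b) will follow for small $\eta$ once we show that
\begin{equation}\label{E:goal}
\ell|DP|\le4\delta\mu^2+O(\eta)\qquad\text{for }t\le2.
\end{equation}

\smallskip\noindent\emph{Step 2: the range $\alpha\le t\le2$.}
Here $\gamma=1$ and $P=w+\psi(\omega-w)$. By Lemma~\ref{L:loops}\,(a),
\[
|DP|\le2|\omega-w|+|\partial_t\omega|+O(\eta)\le2\delta+O(\eta).
\]
Since $\ell\le2$, this proves \eqref{E:goal}.

\smallskip\noindent\emph{Step 3: the range $t\le\alpha$.}
Here $\psi=1$ and $P=\gamma^{-3}\omega+\tau(s)$. Both terms are nonnegative multiples of $\sigma$, so their lengths add. Therefore
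\begin{equation}\label{E:mu}
\gamma^{-3}|\omega|\le\mu\qquad\text{and}\qquad(1-|s|^2)^{-1}\le1+|\tau(s)|\le\mu.
\end{equation}
The derivative of $\tau$ at $s$ has norm $(1+|s|^2)(1-|s|^2)^{-2}\le2\mu^2$. By Lemma~\ref{L:beta} and \eqref{E:C1},
\begin{equation}\label{E:first}
\ell\,|D(\tau(s))|\le2\mu^2\big(\ell|\gamma'|+\ell|D\sigma|\big)\le(2+2C_1)\alpha\mu^2.
\end{equation}
Where $\omega=0$, we have $D(\gamma^{-3}\omega)=0$ by \eqref{E:C1}. Where $\omega\ne0$, we have $|\sigma|=1$, so that $1-|s|^2\le2\gamma$. Then \eqref{E:mu} gives $\gamma^{-1}\le2\mu$, and
\begin{equation}\label{E:second}
\begin{aligned}
\ell\,|D(\gamma^{-3}\omega)|&\le3\ell|\gamma'|\,\gamma^{-1}\big(\gamma^{-3}|\omega|\big)+C_1\ell\,\gamma^{-3/2}\big(\gamma^{-3}|\omega|\big)^{1/2}\\
&\le6\alpha\mu^2+C_1\alpha(2\mu)^{3/2}\mu^{1/2}\le(6+3C_1)\alpha\mu^2.
\end{aligned}
\end{equation}
Adding \eqref{E:first} and \eqref{E:second} yields $\ell|DP|\le(8+5C_1)\alpha\mu^2=4\delta\mu^2$. This completes the proof of \eqref{E:goal}.
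\end{proof}

\section{Submanifolds of small normal curvature}\label{S:flexible}

\begin{lem}\label{L:lowering}
Let $I$ contain $[-1,1]$ in its interior, let $f\in\F(N,\Hh^{n+1};I)$ and let $c>0$. On the set where $y\circ f>c$, the hyperbolic normal curvatures of $f-ce$ lie in the interior of $I$.
\end{lem}

\begin{proof}
Translation does not change $\la^{\mathrm e}$ or $\nu$. By \eqref{E:conformal}, a normal curvature $\la\in I$ at height $y>c$ therefore becomes
\[
\Big(1-\frac cy\Big)\la+\frac cy\big(-\gen{\nu,e}\big).
\]
This is a convex combination, with positive weights, of $\la$ and an interior point of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:flexible}]
We apply Remark~\ref{R:criterion}. Let $f_z$ $(z\in\Dd^k)$ be a continuous family of immersions, with $f_z\in\F(N,M;I)$ for $z\in\partial\Dd^k$. If $N$ is simply-connected, then so is $\Dd^k\times N$, and the family lifts to the universal cover of $M$. A homotopy found there projects to $M$ with the same curvatures. So we may assume that $M$ is simply-connected.

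If $\ka=0$, use the homotopy $cf_z$, with $c$ increasing from $1$ to a large number. It divides the normal curvatures by $c$, and $0$ is an interior point of $I$.

If $\ka>0$, rescale so that $M=\Hh^{n+1}$. By Lemma~\ref{L:lowering}, a short downward translation of the whole family moves $\partial\Dd^k$ into the open set $\F(N,M;\operatorname{int}I)$. After a further small homotopy we may then assume that the family is smooth in $z$. Let $c_0>0$ and $c_1$ be the least and greatest values of $y(f_z(p))$. Choose $\eps\in(0,1)$ with $[-1-\eps,1+\eps]\subset I$. Apply Proposition~\ref{P:compression}, with $2\eta<c_0$, to the family
\[
f_z-ce\colon N\to\R^{n+1},\qquad(z,c)\in\Dd^k\times[0,c_1].
\]
We obtain immersions $F_{z,c}\colon N\to\Hh^{n+1}$ with $F_{z,0}=f_z$.

Wherever $y\circ f_z-c\le2\eta$, the hyperbolic normal curvatures of $F_{z,c}$ lie in $[-1-\eps,1+\eps]$, by part (b) of the proposition and \eqref{E:conformal}. For $c=c_1$ this applies at every point, so $F_{z,c_1}\in\F(N,M;I)$ for all $z$. On the open set where $y\circ f_z-c>2\eta$, we have $F_{z,c}=f_z-ce$. If $z\in\partial\Dd^k$, the normal curvatures there lie in $I$ by Lemma~\ref{L:lowering}. Hence $F_{z,c}\in\F(N,M;I)$ for all $z\in\partial\Dd^k$ and all $c$, and $c\mapsto F_{\cdot,c}$ is the required homotopy of pairs.

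When $M$ is simply-connected, each step takes embeddings to embeddings, by Proposition~\ref{P:compression}\,(c) and because embeddings form an open set. This proves the last assertion.
\end{proof}

\section{Hypersurfaces of Hadamard manifolds}\label{S:Hadamard}

Let $M$ be a Hadamard manifold. Fix $o\in M$ and an orientation-preserving isometry $T_oM\cong\R^{n+1}$. Let $d$ be the distance from $o$, let $\varpi\colon M\setminus\{o\}\to\Ss^n$ be radial projection, and put $\iota_R(p)=\exp_o(Rp)$ for $p\in\Ss^n$.

In the next two lemmas, $M$ and $I$ satisfy the hypotheses of Theorem~\ref{T:Hadamard}\,(a), and $\mathcal K\subset\F(M;I)$ is compact and nonempty. Choose $a>0$ with $d\circ f\le a$ for all $f\in\mathcal K$.

\begin{lem}\label{L:parallel}
The parallel hypersurfaces $f_r$ of the elements $f\in\mathcal K$ have the following properties.
\begin{enumerate}
\item[(a)] $f_r\in\F(M;I)$ for all $r\ge0$. If $\sup I<+\infty$, then the principal curvatures of $f_r$ are at most $b+o(1)$ as $r\to+\infty$, uniformly in $f$.
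\item[(b)] For $r>a$, the angle between $\nu_{f_r}$ and $\nabla d$ is at most $\arcsin(a/r)$, and $\varpi\circ f_r\in\Diff_+(\Ss^n)$.
\item[(c)] The rule $d_f(f_r(p))=r$ $(r>a)$ defines a smooth function $d_f$ on $\{d>2a\}$, depending continuously on $f$. It satisfies $|d_f-d|\le a$ and $\nabla d_f=\nu_{f_r}$.
\end{enumerate}
\end{lem}

\begin{proof}
Use Remark~\ref{R:comparison}, with $\la_-(0)\in I$ the least principal curvature occurring in $\mathcal K$. Since $\la_-(0)\ge-\ka$, the solution $\la_-$ exists for all $r\ge0$. It is nondecreasing if $\la_-(0)\le\ka$, and stays above $\ka$ otherwise. In both cases $\la_-(r)$ is at least as large as some element of $I$. If $\sup I<+\infty$, choose $\la_+(0)\in I$ greater than $b$ and not less than any principal curvature in $\mathcal K$. Then $\la_+$ decreases to $b$. This proves (a).

In the triangle with vertices $o$, $f(p)$ and $f_r(p)$, one side at the last vertex has length $r$, and the opposite side has length at most $a$. Comparison with a euclidean triangle gives the angle bound. It follows that $\varpi\circ f_r$ is an orientation-preserving local diffeomorphism. As $n\ge2$, it is a diffeomorphism.

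Thus, for $r>a$, each ray from $o$ meets $f_r(\Ss^n)$ exactly once. The distance of the intersection from $o$ differs from $r$ by at most $a$, and its derivative in $r$ is $\gen{\nu_{f_r},\nabla d}^{-1}>0$. So the local diffeomorphism $(p,r)\mapsto f_r(p)$ is injective on $\Ss^n\times(a,+\infty)$, and its image contains $\{d>2a\}$. This gives (c).
\end{proof}

To join $f_R$ to a metric sphere we interpolate between $d_f$ and $d$. Exponentiating them first is what allows the endpoint $\inf I=\ka$. Let $\phi(r)=\int_0^re^{\ka t}\,dt$ and
\[
h_s=(1-s)\,\phi\circ d_f+s\,\phi\circ d\qquad(s\in[0,1]).
\]
Let $R>3a$. Along each ray from $o$, the function $h_s$ has positive derivative. It is at most $\phi(R)$ where $d=R-a$, and at least $\phi(R)$ where $d=R+a$. Hence $\{h_s=\phi(R)\}$ is a radial graph contained in $\{|d-R|\le a\}$. Let $f_{R,s}$ be its parametrization with $\varpi\circ f_{R,s}=\varpi\circ f_R$. It depends continuously on $(f,s)$, its Gauss map is $\nabla h_s/|\nabla h_s|$, and
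\[
f_{R,0}=f_R,\qquad f_{R,1}=\iota_R\circ\varpi\circ f_R.
\]

\begin{lem}\label{L:interpolation}
If $R$ is large enough, then $f_{R,s}\in\F(M;I)$ for all $f\in\mathcal K$ and $s\in[0,1]$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:parallel}\,(a) we may assume that $s>0$. Put $w_0=(1-s)e^{\ka d_f}$ and $w_1=se^{\ka d}$. Then
\[
\nabla h_s=w_0\nabla d_f+w_1\nabla d\qquad\text{and}\qquad\Hess h_s=w_0H_0+w_1H_1,
\]
where
\[
H_0=\Hess d_f+\ka\gen{\nabla d_f,\cdot}^2\qquad\text{and}\qquad H_1=\Hess d+\ka\gen{\nabla d,\cdot}^2.
\]
The normal curvature of $f_{R,s}$ along a unit tangent vector $u$ is $\Hess h_s(u,u)/|\nabla h_s|$.

Let $c=\inf I\in[-\ka,\ka]$. The eigenvalues of $H_0$ are $\ka$ and the principal curvatures of some $f_r$, so $H_0(u,u)\ge c$. Since $u$ is not radial, $H_1(u,u)>\ka\ge|c|$. Moreover $|\nabla h_s|$ differs from $w_0$ by at most $w_1$. Therefore
\[
\Hess h_s(u,u)>cw_0+|c|w_1\ge c\,|\nabla h_s|,
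\]
and the normal curvatures exceed $\inf I$.

Suppose that $\sup I<+\infty$. On the image of $f_{R,s}$, both $d$ and $d_f$ are at least $R-2a$. As $R\to+\infty$, Lemma~\ref{L:parallel} and Remark~\ref{R:comparison} give $H_0,H_1\le b+o(1)$ and $|\nabla h_s|\ge(1-o(1))(w_0+w_1)$, uniformly in $f$ and $s$. So the normal curvatures are at most $b+o(1)$, which is eventually less than $\sup I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Hadamard}\,\textup{(a)}]
By Remark~\ref{R:comparison} there is $R_0>0$ such that $\iota_R\in\F(M;I)$ for all $R\ge R_0$. The set
\[
\mathcal S=\{\iota_R\circ g:R\ge R_0,\ g\in\Diff_+(\Ss^n)\}\subset\F(M;I)
\]
is homeomorphic to $[R_0,+\infty)\times\Diff_+(\Ss^n)$. Given a compact $\mathcal K\subset\F(M;I)$, choose $R\ge R_0$ as in Lemma~\ref{L:interpolation}. The homotopy $f_r$ $(0\le r\le R)$ followed by $f_{R,s}$ $(0\le s\le1)$ moves $\mathcal K$ into $\mathcal S$ within $\F(M;I)$. If $f=\iota_{R_1}\circ g\in\mathcal K\cap\mathcal S$, then $d_f=d-R_1$, and the path of $f$ stays in $\mathcal S$. By Remark~\ref{R:criterion}, $\mathcal S\hookrightarrow\F(M;I)$ is a weak homotopy equivalence. Hence so is $g\mapsto\iota_{R_0}\circ g$.

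An arbitrary $f_0$ can thus be joined by a path to some $\iota_{R_0}\circ g_0$. The associated $\Psi$ is then homotopic to $g\mapsto\iota_{R_0}\circ g_0\circ g$, which is also a weak homotopy equivalence.
\end{proof}

The counterexamples come from metric spheres which act as barriers.

\begin{proof}[Proof of Theorem~\ref{T:Hadamard}\,\textup{(b)}]
Let $q$ be a smooth real function on $[0,+\infty)$ with $\ka^2\le q\le b^2$ and $q=\ka^2$ near $0$. Solve $\varphi''=q\varphi$ with $\varphi(0)=0$, $\varphi'(0)=1$, and let $M$ be $\R^{n+1}$ with the metric $dr^2+\varphi(r)^2g_{\Ss^n}$. Its sectional curvatures lie between $-q$ and $(1-\varphi'^2)/\varphi^2$. Since $\varphi'^2-1=\int_0^rq\,(\varphi^2)'$, we get $-b^2\le K\le-\ka^2$.

All principal curvatures of $\iota_r$ equal $m(r)=\varphi'(r)/\varphi(r)>0$, and $m'=q-m^2$. If $q$ is held constant for long enough, $m$ comes as close as we like to $\sqrt q$. We can therefore choose $q$, alternating between low and high values, so that $m$ takes each value in $(\ka,b)$ at arbitrarily large radii. As $I$ meets $(\ka,b)$, there is $R_1$ with $\iota_{R_1}\in\F(M;I)$. Choose $R>R_1$ such that
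\[
m(R)>\sup I\quad\text{if }\sup I\in(\ka,b),\qquad m(R)<\inf I\quad\text{otherwise}.
\]
This is possible in the second case because then $\inf I\in(\ka,b)$. Choose $R_2>R$ with $\iota_{R_2}\in\F(M;I)$. It suffices to find an open and closed $\Diff_+(\Ss^n)$-invariant set $\mathcal O\subset\F(M;I)$ containing exactly one of $\iota_{R_1}$ and $\iota_{R_2}$.

In the first case take $\mathcal O=\{f:\max d\circ f<R\}$. If $\max d\circ f=R$, then by \eqref{E:Hess} the principal curvatures at a maximum have absolute value at least $m(R)$. No element of $I$ does, so $\mathcal O$ is closed as well as open.

In the second case take the open set
\[
\mathcal O=\{f:d\circ f>R\text{ and }\gen{\nu_f,\nabla d}>0\text{ everywhere}\}.
\]
Let $f$ be in its closure in $\F(M;I)$, so that both inequalities hold weakly. If $d\circ f=R$ somewhere, then $\nu_f=\nabla d$ there, and \eqref{E:Hess} gives $A\le m(R)<\inf I$, which is impossible. If $\gen{\nu_f,\nabla d}=0$ somewhere, then $\nabla d$ is tangent to $f$ there. The derivative of $\gen{\nu_f,\nabla d}$ in this direction is $\gen{A\nabla d,\nabla d}\ge\inf I>0$, which is impossible at a minimum. Thus $f\in\mathcal O$.
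\end{proof}

\section{Hypersurfaces of space forms}\label{S:space}

We need two results of \cite{Z1}. First, if $M$ is simply-connected of constant curvature $-\ka^2$ and $I$ is disjoint from $[-\ka,\ka]$, then $\Psi$ is a homotopy equivalence for every $f_0$ \cite[Props.~2.5 and 4.3]{Z1}. Second, composition with the universal covering $\widetilde M\to M$ is a regular covering map $\F(\widetilde M;I)\to\F(M;I)$, with group $\pi_1(M)$ acting by post-composition \cite[Lem.~5.7]{Z1}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lift an immersion $\Ss^n\to M$ to $\widetilde M$, and consider a point of the lift which is farthest from a fixed $o$. By Remark~\ref{R:comparison}, the principal curvatures there exceed $\ka$ in absolute value. This gives (a). Part (c) is Theorem~\ref{T:flexible} with $N=\Ss^n$.

For (b), Remark~\ref{R:switch} lets us assume that $I\subset[-\ka,+\infty)$ and $\sup I>\ka$. Then $\F(\widetilde M;I)$ contains a round sphere. Let $\tilde f_0$ be a lift of $f_0$. The map $g\mapsto\tilde f_0\circ g$ is a weak homotopy equivalence $\Diff_+(\Ss^n)\to\F(\widetilde M;I)$. This follows from Theorem~\ref{T:Hadamard}\,(a) with $b=\ka$ if $\inf I\le\ka$, and from the first result quoted above if $\inf I>\ka$. The deck transformations belong to the connected group of orientation-preserving isometries of $\widetilde M$, so they preserve each path component of $\F(\widetilde M;I)$. The assertion now follows from the homotopy sequence of the covering $\F(\widetilde M;I)\to\F(M;I)$.
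\end{proof}

\begin{crl}\label{C:examples}
Let $I$ contain $[-1,1]$ in its interior.
\begin{enumerate}
\item[(a)] $\F(\Hh^{n+1};I)$ is weakly homotopy equivalent to the space of maps $\Ss^n\to\SO_{n+1}$.
\item[(b)] A closed $n$-manifold admits an immersion into $\Hh^{n+1}$ with principal curvatures in $I$ if and only if it is stably parallelizable.
\item[(c)] Every closed embedded submanifold of $\Hh^{n+1}$ is isotopic to one with normal curvatures in $I$.
\end{enumerate}
\end{crl}

\begin{proof}
Without the curvature constraint, (a) and (b) are the theorems of Smale and Hirsch \cite{Smale2,Hirsch} on immersions into $\R^{n+1}$. All three assertions now follow from Theorem~\ref{T:flexible}.
\end{proof}

Take $n=2$. Since $\pi_2(\SO_3)=0$, the space in Corollary~\ref{C:examples}\,(a) is path-connected, and $I=[-\coth R,\coth R]$ gives the eversion described in the introduction. The fundamental group of this space is $\pi_1(\SO_3)\times\pi_3(\SO_3)\cong\Z/2\times\Z$. By contrast, that of $\F(\Hh^3;[-1,+\infty))$ is $\Z/2$, by Theorem~\ref{T:main}\,(b) and Smale's equivalence $\Diff_+(\Ss^2)\simeq\SO_3$ \cite{Smale3}. So in Theorem~\ref{T:flexible} it is not enough that $I$ contain $[-\ka,\ka]$, even when the constrained space is nonempty.

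\end{document}
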